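# A local limit theorem and a uniform spectral gap for fully coupled slow–fast diffusions, without hypoellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully coupled slow–fast diffusions whose slow component may carry no noise. We assume ellipticity only of the frozen fast equation and of the homogenized equation, so the system itself may violate Hörmander's condition at every point. We prove that the joint law nevertheless converges in total variation, at the optimal rate. Under stability conditions, the convergence is uniform in time, and the system is uniquely ergodic with a spectral gap independent of the scale parameter. Its invariant measure then has an expansion to all orders in total variation. We also prove convergence of the leading spectrum, and the entropy and free-energy asymptotics for the small-mass limit that Xie and Zhang derived formally.

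## 1. Introduction and results

For $Z=(X,Y)\in\mathbb R^d\times\mathbb R^n$ and an $m$-dimensional Brownian motion $W$, consider

$$
\begin{aligned}
dX&=(\varepsilon^{-2}b+\varepsilon^{-1}c)(Z)\,dt+\sqrt2\,\varepsilon^{-1}\sigma(Z)\,dW,\\
dY&=(\varepsilon^{-1}H+F)(Z)\,dt+\sqrt2\,G(Z)\,dW .
\end{aligned}\tag{1}
$$

Let $P_t$ be its semigroup. The generator is $L_\varepsilon=\varepsilon^{-2}L_0+\varepsilon^{-1}L_1+L_2$, where

$$
L_0=\sigma\sigma^*:\nabla_x^2+b\cdot\nabla_x,\quad
L_1=c\cdot\nabla_x+H\cdot\nabla_y+2\sigma G^*:\nabla_x\nabla_y,\quad
L_2=GG^*:\nabla_y^2+F\cdot\nabla_y .
$$

Let $\mu_y$ be the invariant law of $L_0$ at fixed $y$, put $\Pi f(y)=\mu_y(f(\cdot,y))$, and let $\Phi$ solve $L_0\Phi=-H$. The homogenized process $\bar Y$ has semigroup $\bar P_t$ and generator

$$
\bar L\phi=\Pi\big(L_1(\Phi\cdot\nabla\phi)+L_2\phi\big)=\mathcal G:\nabla^2\phi+\mathcal F\cdot\nabla\phi .\tag{2}
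$$

Here $\mathcal F=\Pi(F+L_1\Phi)$, and the identity $\Pi L_0(\Phi\Phi^*)=0$ gives

$$
\mathcal G=\Pi\big[(G+\nabla_x\Phi\,\sigma)(G+\nabla_x\Phi\,\sigma)^*\big].
$$

We compare $P_t$ with the semigroup $Q_t=\bar P_t\Pi$, whose kernel from $z=(x,y)$ is $\mu_{y'}(dx')\bar P_t(y,dy')$.

### Previous results

Weak convergence of $Y$ on bounded time intervals is classical [PSV, PV, RX]. Uniform-in-time averaging was obtained in [CDGOS]. The strongest general long-time result I know is that of Xie and Zhang [XZ]. They prove that $P_tf-Q_tf\to0$ with a rate, for Hölder test functions, uniformly in time after an initial layer.

Xie and Zhang also address Freidlin's question of how the stationary law of (1) is related to that of $\bar Y$. Their answer *assumes* that (1) converges to a unique invariant measure, and it gives no mixing rate for (1). Their discussion of entropy is explicitly formal, because weak convergence does not control densities.

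Stronger conclusions are known for special systems.

- Khasminskii and Yin [KY] expand transition densities in the nondegenerate averaging regime.
- For Langevin equations there are total variation estimates for marginals [SLD, Fr], Wasserstein convergence of stationary laws [MR], mixing rates near equilibrium [IOS], and mass-dependent mixing rates for variable friction [DNT].
- Convergence of the spectrum is known for the hypoelliptic Laplacian [BL] and for kinetic Brownian motion [RT].

These works rely on smoothing by the system or on its specific structure.

### Hypotheses

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $v(y)=\langle y\rangle$ and $w(z)=\langle x\rangle v(y)$. In the *bounded case* we take $v\equiv1$ instead. For functions $f$ and signed measures $\xi$, put

$$
|f|_p=\sup|f|/w^p,\qquad \|\xi\|_p=\int w^p\,d|\xi|,\qquad \|\xi\|=\|\xi\|_0 .
$$

Hypothesis **(A)** is that the coefficients are smooth and that, for some constants $k\ge2$, $K$ and $K_\alpha$:

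- **(A1)** For all multi-indices $\alpha$, $|\partial^\alpha(b,\sigma,H,G)|\le K_\alpha\langle x\rangle^k$ and $|\partial^\alpha(c,F)|\le K_\alpha w^k$. Also $|c|\le K\langle x\rangle v^k$.
- **(A2)** $K^{-1}\le\sigma\sigma^*\le K$, $\;x\cdot b\le K-|x|^2/K$, and $\Pi H=0$.
- **(A3)** $\mathcal G\ge K^{-1}$.

Long-time statements use some of the following stability conditions. The first two correspond to (H$_0$) and (H$_2$)(c) of [XZ].

- **(M)** For each $p$ there are $q,C$ such that, for small $\varepsilon$, $Z$ does not explode and $\sup_tP_tw^p\le Cw^q$.
- **(E)** $\bar Y$ does not explode and has an invariant law $\bar\mu$ with all moments. For each $p$ there are $q$ and a bounded, decreasing, integrable $\ell$ such that $|\bar P_t\psi-\bar\mu(\psi)|\le\ell(t)v^q$ whenever $|\psi|\le v^p$.
- **(L)** There is $\lambda_0>0$ such that, for small $\varepsilon$, some function $V=V_\varepsilon$ satisfies $w\le V\le Kw^k$ and $P_tV\le Ke^{-\lambda_0t}V+K$.

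### Results

**Theorem 1 (local limit theorem).** Assume (A) in the bounded case. For every sufficiently large $p$ there are $C,\varepsilon_0>0$, depending only on $p$, the dimensions and the constants in (A), such that

$$
\|P_t(z,\cdot)-Q_t(z,\cdot)\|_p\le C\frac{\varepsilon}{\sqrt t}\langle x\rangle^p,\qquad 0<t\le1,\quad\varepsilon\le\varepsilon_0 .
$$

**Theorem 2 (uniformity in time).** Assume (A), (M) and (E). For every $p\geq 0$ there are $q,C,\varepsilon_0>0$ such that

$$
\|P_t(z,\cdot)-Q_t(z,\cdot)\|_p\le C\frac{\varepsilon}{\sqrt{t\wedge1}}\,w(z)^q,\qquad t>0,\quad\varepsilon\le\varepsilon_0 .
$$

**Theorem 3 (uniform ergodicity).** Assume (A) only for $y$ in compact sets, with constants depending on the set. Assume that $Z$ and $\bar Y$ do not explode.

(a) For every $t>0$, $\|P_t(z,\cdot)-Q_t(z,\cdot)\|\to0$ as $\varepsilon\to0$, locally uniformly in $z$.

(b) If (L) holds, then for small $\varepsilon$ the system (1) has a unique invariant probability measure $\nu_\varepsilon$. Write $\|\xi\|_V=\int V\,d|\xi|$. There are $C,\lambda>0$ independent of $\varepsilon$ such that

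$$
\|\xi P_t\|_V\le Ce^{-\lambda t}\|\xi\|_V\tag{3}
$$

for every $\xi$ of total mass zero. In particular, $\|P_t(z,\cdot)-\nu_\varepsilon\|_V\le Ce^{-\lambda t}V(z)$.

**Theorem 4 (stationary law and spectrum).** Assume (A), (M), (E) and (L).

(a) There are Schwartz functions $\nu^j$, with $\nu^0$ the density of $\mu_y(dx)\bar\mu(dy)$, such that for all $N,p$,

$$
\Big\|\nu_\varepsilon-\sum_{j<N}\varepsilon^j\nu^j\Big\|_p=O(\varepsilon^N).
$$

(b) Suppose $V$ does not depend on $\varepsilon$, and consider $P_1,Q_1$ on the space $\{f:\sup|f|/V<\infty\}$. In the region $|\zeta|>e^{-\lambda_0}$, the spectrum of $Q_1$ consists of isolated eigenvalues of finite multiplicity. Each compact subset of this region that avoids them avoids the spectrum of $P_1$ for small $\varepsilon$. The Riesz projections of $P_1$ around these eigenvalues converge in norm to those of $Q_1$.

If the coefficients are periodic in $y$ and $Y$ is viewed on the torus, take $v\equiv1$. Then (M), (E) and (L) hold automatically, with $V=\langle x\rangle^2$ and any $\lambda_0$; see (5) below. The same proofs give all these conclusions from (A) alone, and the whole nonzero spectrum converges.

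The Langevin equation $\varepsilon^2\ddot Y=c(Y)-\gamma(Y)\dot Y+\sqrt2\,\sigma(Y)\dot W$ is the case $X=\varepsilon\dot Y$, $b=-\gamma(y)x$, $H=x$, $F=G=0$. Hypothesis (A) holds if $\gamma,\sigma\in C_b^\infty$, the matrices $\gamma+\gamma^*$ and $\sigma\sigma^*$ are uniformly positive, and $|\partial^\alpha c|\le K_\alpha\langle y\rangle^k$. Here $\mu_y=N(0,\Sigma(y))$, where $\gamma\Sigma+\Sigma\gamma^*=2\sigma\sigma^*$. Let $\mathcal H=-\int\rho\log\rho$ denote the entropy of a law with density $\rho$.

**Theorem 5 (entropy).** For such a Langevin equation, assume (M) and (E). For every initial point and all $t_0,\beta\in(0,1)$,

$$
\sup_{t\ge t_0}\Big|\mathcal H(Z_t)-\mathcal H(\bar Y_t)-\tfrac12\mathbb E\log\det\big(2\pi e\,\Sigma(\bar Y_t)\big)\Big|=O(\varepsilon^{1-\beta}).
$$

Together with Theorem 2 applied to the energy, this proves the free-energy formula proposed in [XZ, §6.4].

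When $c=-\nabla U$ and the confinement hypotheses of [XZ, §6.1] hold, (M) and (E) are verified in [XZ, §6.3]. Condition (L) also holds. Indeed, with $\mathcal E=|x|^2+2U$, that section constructs $\mathcal V\asymp1+|y|^2+\varepsilon^2\mathcal E$ such that

$$
L_\varepsilon\mathcal V^j\le C_j-\kappa_j\mathcal V^j,\qquad L_\varepsilon\mathcal E\le\varepsilon^{-2}(C+CU-\kappa\mathcal E).
$$

By Gronwall's lemma, a multiple of $\mathcal E+\mathcal V^j$ satisfies (L) for large $j$.

To my knowledge, Theorems 1–5 are new. They require smooth coefficients and exponential mixing of the fast motion, whereas the weak estimates of [XZ] allow Hölder coefficients and polynomial mixing. One step uses compactness, so the constants are not explicit.

### Examples

In these examples $d=m=1$ and $\sigma=1$.

**No smoothing.** Let $b=-x$, $c=G=0$, $F=-y$ and $n\ge2$. Let $H_1,\dots,H_n\in C_c^\infty(\mathbb R\setminus\{0\})$ be odd and nonzero, with disjoint supports. They are linearly independent, so $\mathcal G>0$. The process $\zeta=Y+\varepsilon\Phi(X)$ solves $d\zeta=(\varepsilon\Phi-\zeta)dt+\sqrt2\,\Phi'dW$ with $\Phi,\Phi'$ bounded, so Theorems 2–4 apply. Yet the parabolic Hörmander condition fails everywhere. If $X_0=0$, then $Y_t$ has an atom for every $t$ and $\varepsilon$.

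**The rate is optimal.** Let $b=-x$, $H=x$, $F=-y$, $c=G=0$ and $z=0$. Then $Z_t$ is a centered Gaussian. For $t\ge\varepsilon^2$ one computes $\mathbb EX_tY_t\asymp\varepsilon$, $\mathbb EX_t^2\le1$ and $\mathbb EY_t^2\le2(t\wedge1)$. Hence $\mathbb P(X_tY_t>0)-\frac12\gtrsim\varepsilon/\sqrt{t\wedge1}$. Under $Q_t$ this difference is zero.

**Stability must be assumed.** Let $b=-x$, $c=-y$, $H=\sin x$, $F=y/2$ and $G=0$. Then $\mathcal F=(\frac12-e^{-1/2})y$, so $\bar Y$ is an ergodic Ornstein–Uhlenbeck process. But $Y_t\to\infty$ whenever $Y_0>2/\varepsilon$.

**The topology of the fast space matters.** Put $X$ on a circle and let $b=c=H=F=0$, $G=1$. Then $\mathcal G=1$, but $X-Y/\varepsilon$ is conserved on the circle. Thus $P_t(z,\cdot)$ and $Q_t(z,\cdot)$ are mutually singular.

### Method

The error $E_t=P_t-Q_t$ satisfies

$$
E_{s+t}=P_tE_s+E_tQ_s,\qquad E_{2t}=E_t^2+E_tQ_t+Q_tE_t .\tag{4}
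$$

In the terms $E_tQ_t$ and $Q_tE_t$, the homogenized semigroup supplies the smoothness. Backward and forward two-scale expansions bound them by $\varepsilon/\sqrt t$ (§2). Since the remaining term is quadratic, it suffices to show that $E_t$ is small at one microscopic time $t=T\varepsilon^2$. We do this in §3, using (A3) and the simple connectedness of $\mathbb R^d$.

## 2. Two-scale estimates

In this section we assume either (A) in the bounded case, or (A), (M) and (E). In the bounded case, Itô's formula gives non-explosion and, for $p>0$ and small $\varepsilon$,

$$
P_t\langle x\rangle^p\le e^{-\kappa t/\varepsilon^2}\langle x\rangle^p+C.\tag{5}
$$

For a family of kernels $\mathcal K$, write $\mathcal K=O(a)$ if for every $p$ there are $q,C$ such that $|\mathcal Kf|_q\le Ca|f|_p$ for small $\varepsilon$. In the bounded case we also require that $q=p$ for all large $p$, with constants as in Theorem 1. Thus $P_t,Q_t=O(1)$ and $O(a)O(a')=O(aa')$.

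For $q\in\mathbb R$, let $\mathcal P^q$ consist of the smooth functions each of whose derivatives is bounded by $C\langle x\rangle^Nv^q$ for some $N$. Let $\mathcal S^q$ consist of those each of whose derivatives is bounded by $C_N\langle x\rangle^{-N}v^q$ for every $N$. The next lemma is standard; compare [PV].

**Lemma 6.** The measure $\mu_y$ has a density $\mu\in\mathcal S^0$. Moreover:

1. If $g\in\mathcal P^q$ and $\Pi g=0$, then $L_0u=g$ has a unique solution $u\in\mathcal P^q$ with $u(0,y)=0$.
2. If $g\in\mathcal S^q$ and $\int g\,dx=0$, then $L_0^*h=g$ has a unique solution $h\in\mathcal S^q$ with $\int h\,dx=0$.

The bounds depend only on those for $g$ and on the constants in (A).

*Proof.* Let $S_t$ be the semigroup of $L_0$ at fixed $y$. By (A2) and Harris' theorem (stated in §5), for $p\geq1$ and uniformly in $y$,

$$
|S_tg-\mu_y(g)|\le Ce^{-\kappa t}\langle x\rangle^p\quad\text{if }|g|\le\langle x\rangle^p.\tag{6}
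$$

Thus $-\int_0^\infty S_tg\,dt$ is a solution of polynomial growth in case 1. In case 2, $-\int_0^\infty gS_t\,dt$ is a signed measure solution with all moments. Interior elliptic estimates on balls of radius $\langle x\rangle^{-k}$ give the bounds on all $x$-derivatives of $u$, $h$ and $\mu$. Uniqueness follows from (6) in case 1, and by duality in case 2.

The difference $u_{y'}-u_y$ solves the problem at $y$ with right side $g_{y'}-g_y-(L_0^{y'}-L_0^y)u_{y'}$. Hence $u$ is continuous and then differentiable in $y$, with $L_0\partial_yu=\partial_yg-(\partial_yL_0)u$. Induction gives all $y$-derivatives. The same argument applies to $h$ and $\mu$. ∎

In particular, $\mathcal G$ and its derivatives are bounded, and $\mathcal F$ and its derivatives are $O(v^k)$. Let $\bar p_t(y,y')$ be the transition density of $\bar Y$.

**Lemma 7.** For all $j,p\ge0$ there are $q,C$ such that, for $0<t\le2$,

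$$
|\nabla^jQ_tf|\le Ct^{-j/2}v^q|f|_p,\qquad
\int v(y')^p|\nabla_{y'}^j\bar p_t(y,y')|\,dy'\le Ct^{-j/2}v(y)^q .
$$

Under (E), also $|\nabla^jQ_tf|\le C\ell(t-1)v^q|f|_p$ for $j\ge1$ and $t\ge1$.

*Proof.* Put $r=\frac14\sqrt t\,v(y)^{-k}$ and rescale the cylinder $(t-r^2,t]\times B_r(y)$ to unit size. Both Kolmogorov equations become uniformly parabolic, with bounds on all derivatives of their coefficients. A solution $u$ of either equation therefore satisfies

$$
|\nabla^ju(t,y)|\le Cr^{-j-n-2}\int_{t-r^2}^t\int_{B_r(y)}|u| .
$$

This gives the first bound. For the second, multiply by $v^p$ and integrate. Since $v$ is comparable at points within distance one, the result is at most $Ct^{-j/2-1}\int_{t/2}^t\int v^{p+k(j+2)}|u|$, and the moment bounds apply. For the last claim, apply the first bound at time $1$ to $Q_{t-1}f-\bar\mu(\Pi f)$. ∎

**Forward correctors.** For smooth $\rho(y)$, define $\rho_0=\mu\rho$ and solve

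$$
L_0^*\rho_1=-L_1^*\rho_0,\qquad L_0^*\rho_2=\mu\bar L^*\rho-L_1^*\rho_1-L_2^*\rho_0,\qquad \int\rho_1\,dx=\int\rho_2\,dx=0 .
$$

The first right side has zero $x$-integral because $\Pi H=0$. For the second, take $\phi\in C_c^\infty(\mathbb R^n)$ and $\phi_1=\Phi\cdot\nabla\phi$. Then $L_1\phi=-L_0\phi_1$, so by (2),

$$
\iint(\rho_1L_1\phi+\rho_0L_2\phi)=\iint\rho_0(L_1\phi_1+L_2\phi)=\int\rho\,\bar L\phi .
$$

These solvability conditions hold for every $\rho$, so they hold for the coefficient of each $\partial^\alpha\rho$ separately. By Lemma 6, $\rho_i=\sum_{|\alpha|\le i}h_{i\alpha}\partial^\alpha\rho$ with $h_{i\alpha}\in\mathcal S^q$ for some $q$. With $\mathcal C\rho=\rho_0+\varepsilon\rho_1+\varepsilon^2\rho_2$, we get

$$
L_\varepsilon^*\mathcal C\rho=\mu\bar L^*\rho+\varepsilon(L_1^*\rho_2+L_2^*\rho_1)+\varepsilon^2L_2^*\rho_2 .\tag{7}
$$

We also need the forward Duhamel formula

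$$
\varrho(0)P_t-\varrho(t)=\int_0^t\big[(L_\varepsilon^*-\partial_\tau)\varrho(\tau)\big]P_{t-\tau}\,d\tau .\tag{8}
$$

It holds for smooth $\varrho$ whose derivatives are bounded on $[0,t]$ in every norm $\|\cdot\|_p$. To justify it, replace $L_\varepsilon$ by $\chi(z/R)^2L_\varepsilon$, where $\chi$ is a smooth cutoff. The truncated semigroup preserves $C_c^\infty$, so its version of (8) follows by differentiation in $\tau$ against $f\in C_c^\infty$. As $R\to\infty$, the truncated adjoint applied to $\varrho$ converges in $L^1$. The truncated semigroup applied to $f$ converges boundedly and pointwise, by non-explosion.

Put $\delta_s=\min(1,\varepsilon/\sqrt s)$.

**Proposition 8.** Uniformly for $0<s\le1$ and $0\le t\le1$,

$$
E_tQ_s=O(\delta_s),\qquad Q_sE_t=O(\delta_s).
$$

Under (M) and (E), the first estimate is uniform in $t\ge0$.

*Proof.* We may assume $s\ge\varepsilon^2$.

For the first estimate, let $u(\tau)=Q_\tau f$ and $u_1=\Phi\cdot\nabla u$. By (2) and Lemma 6, the equation $L_0u_2=\bar Lu-L_1u_1-L_2u$ has a solution $u_2=\sum_{1\le|\alpha|\le2}\chi_\alpha\partial^\alpha u$ with $\chi_\alpha\in\mathcal P^q$. The function $u^\varepsilon=u+\varepsilon u_1+\varepsilon^2u_2$ satisfies

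$$
(L_\varepsilon-\partial_\tau)u^\varepsilon=\varepsilon\big(L_1u_2+(L_2-\partial_\tau)u_1\big)+\varepsilon^2(L_2-\partial_\tau)u_2 .
$$

The first term involves derivatives of $u$ of orders $1$ to $3$, and the second those of orders $1$ to $4$. By Lemma 7, the right side is at most $C\varepsilon\tau^{-3/2}w^q|f|_p$ for $\varepsilon^2\le\tau\le2$. Under (E), it is at most $C\varepsilon\ell(\tau-1)w^q|f|_p$ for $\tau\ge2$. Also $|u^\varepsilon-u|\le C\delta_sw^q|f|_p$ for $s\le\tau\le s+t$. Itô's formula gives

$$
P_tu^\varepsilon(s)-u^\varepsilon(s+t)=\int_s^{s+t}P_{s+t-\tau}(L_\varepsilon-\partial_\tau)u^\varepsilon(\tau)\,d\tau .
$$

Since $E_tQ_sf=P_tu(s)-u(s+t)$, the first estimate follows. In the bounded case $\sup|\Pi f|\le C|f|_p$, so $q$ does not depend on $p$ and we may take $q=p$ for large $p$.

For the second estimate, let $\rho(\tau)=\bar p_\tau(y,\cdot)$. The measure $Q_sE_t(z,\cdot)$ equals $\rho_0(s)P_t-\rho_0(s+t)$. By (7) and Lemma 7, for $\varepsilon^2\le\tau\le2$ and every $p$,

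$$
\|\mathcal C\rho-\rho_0\|_p\le C\varepsilon\tau^{-1/2}v(y)^q,\qquad
\|(L_\varepsilon^*-\partial_\tau)\mathcal C\rho\|_p\le C\varepsilon\tau^{-3/2}v(y)^q .
$$

Apply (8) to $\varrho(\tau)=\mathcal C\rho(s+\tau)$. ∎

## 3. The microscopic scale

### 3.1 Stability in total variation

Consider a non-exploding Stratonovich equation in $\mathbb R^N$ with smooth coefficients,

$$
dZ=A_0(Z)\,dt+\sum_{i\geq1}A_i(Z)\circ dW^i .
$$

Let $J_s$ be its Jacobian process, and set

$$
\mathcal R_T=\operatorname{span}\{J_s^{-1}A_i(Z_s):s\le T,\ i\ge1\},\qquad\theta_T=\mathbb P(\mathcal R_T\ne\mathbb R^N).
$$

The number $\theta_T$ is the probability that the Malliavin matrix of $Z_T$ is singular. It is nonincreasing in $T$. The following lemma is a version of a theorem of Davydov; see [Bo, Ch. 9].

**Lemma 9.** Let $Z^j$ solve such equations. Suppose their coefficients converge in $C^\infty_{\rm loc}$, and their initial points converge, to those of $Z$. Then

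$$
\limsup_j\theta_T^j\le\theta_T,\qquad\limsup_j\|\operatorname{Law}Z_T^j-\operatorname{Law}Z_T\|\le2\theta_T .
$$

*Proof.* Multiply all coefficients by a common cutoff. For large $j$ this changes the paths and Jacobians only on an event of arbitrarily small probability. We may therefore assume a common compact support. Standard SDE estimates then give $Z^j_T\to Z_T$ in every Malliavin–Sobolev space $\mathbb D^{2,p}$. The Malliavin matrices converge in probability, which proves the first claim.

For the second claim we use a finite-dimensional fact. Suppose $\Psi_j\to\Psi$ in $C^1_{\rm loc}(\mathbb R^N;\mathbb R^N)$, and $g\in L^1$ vanishes where $\det\nabla\Psi=0$. Then the images of $g\,dx$ under $\Psi_j$ converge in total variation to its image under $\Psi$. To see this, approximate $g$ in $L^1$ by finite sums of continuous functions, each supported in a ball on which $\Psi$ and all $\Psi_j$ with large $j$ are diffeomorphisms. Then change variables.

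Choose an orthonormal basis $(e_i)$ of the Cameron–Martin space. Partition the nonsingular event into countably many sets $\Omega_I$, indexed by $N$-tuples $I$, such that $\det(D_{e_i}Z_T)_{i\in I}\ne0$ on $\Omega_I$. Fix $I$ and condition on the Gaussian coordinates outside $I$. Every subsequence has a further subsequence along which, almost surely, $Z_T^j\to Z_T$ in $W^{2,p}_{\rm loc}$ as functions of the remaining $N$ coordinates. For $p>N$ this gives $C^1_{\rm loc}$ convergence.

By the finite-dimensional fact and dominated convergence, the images of $\mathbb P|_{\Omega_I}$ converge in total variation. Sum over $I$. The singular event contributes at most $2\theta_T$. ∎

### 3.2 Frozen systems

Fix the constants in (A). Let $\mathfrak F$ be the set of coefficients $(b,\sigma,H,G)$ that depend on $x$ only and satisfy (A). Each element defines a *frozen system*

$$
dX=b(X)\,dt+\sqrt2\,\sigma(X)\,dW,\qquad d\eta=H(X)\,dt+\sqrt2\,G(X)\,dW.\tag{9}
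$$

The set $\mathfrak F$ is compact in $C^\infty_{\rm loc}$. Indeed, by Lemma 6 and Arzelà–Ascoli, $\mu$ and $\Phi$ converge along with the coefficients. Hence the centering condition and (A3) pass to the limit.

In this subsection, "uniformly" means uniformly over $\mathfrak F$ and over initial points $x$ in a compact set.

**Lemma 10.** For (9), $\theta_T\to0$ uniformly as $T\to\infty$.

*Proof.* By Lemma 9, $\theta_T$ is upper semicontinuous in the system and the initial point. By Dini's theorem it suffices to treat one system and one initial point.

Let $\mathfrak M$ be the set of smooth vector fields $B$ on $\mathbb R^{d+n}$, depending on $x$ only, such that for each $T>0$, almost surely $J_s^{-1}B(X_s)\in\mathcal R_T$ for all $s\le T$. It is a $C^\infty(\mathbb R^d)$-module containing $A_1,\dots,A_m$.

*Step 1: $\mathfrak M$ is closed under $[A_i,\cdot\,]$ for $0\le i\le m$.* This is Bismut's argument [Bi]. For $B\in\mathfrak M$,

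$$
d(J^{-1}B)=J^{-1}[A_0,B]\,ds+\sum_{i\ge1}J^{-1}[A_i,B]\circ dW^i .
$$

The cross-variation of $J^{-1}B$ with $W^i$ is an almost sure limit of sums with values in $\mathcal R_T$. Hence $[A_i,B]\in\mathfrak M$ for $i\ge1$. The Stratonovich integrals are then also limits of such sums, so $[A_0,B]\in\mathfrak M$.

*Step 2: vertical fields in $\mathfrak M$.* Let $\omega_1,\dots,\omega_d\in\mathbb R^n$ be the columns of $G\sigma^*(\sigma\sigma^*)^{-1}$. The fields $D_j=\partial_{x_j}+\omega_j\cdot\nabla_\eta$ are smooth linear combinations of $A_1,\dots,A_m$. So they belong to $\mathfrak M$, and $\mathfrak M$ is closed under $[D_j,\cdot\,]$. Write

$$
A_i=\sum_j\beta_{ij}D_j+(0,g_i),\qquad0\le i\le m .
$$

Considering in turn $A_i$, $[D_j,D_l]$ and $[D_j,A_0]$, we see that $\mathfrak M$ contains the vertical fields with components

$$
g_i\ \ (i\ge1),\qquad\partial_j\omega_l-\partial_l\omega_j,\qquad\partial_jg_0 .\tag{10}
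$$

*Step 3: the values of (10), taken over all $x\in\mathbb R^d$, span $\mathbb R^n$.* Suppose $\xi\ne0$ is orthogonal to all of them. Then $\xi\cdot g_0$ is a constant $a$. The form $\sum_j\xi\cdot\omega_j\,dx_j$ is closed on $\mathbb R^d$, so it equals $d\psi$ for some function $\psi$. Since

$$
d\eta=\sum_j\omega_j\circ dX^j+g_0\,dt+\sum_{i\ge1}g_i\circ dW^i,
$$

we get $\xi\cdot(\eta_t-\eta_0)=\psi(X_t)-\psi(X_0)+at$.

Start $X$ in equilibrium and consider the martingale

$$
M_t=\xi\cdot\big(\eta_t-\eta_0+\Phi(X_t)-\Phi(X_0)\big)=\sqrt2\int_0^t\xi^*(G+\nabla\Phi\,\sigma)\,dW .
$$

The family $M_t-at$ is tight. But by the martingale central limit theorem, $M_t/\sqrt t$ converges to a Gaussian law of variance $2\xi\cdot\mathcal G\xi>0$. This is a contradiction.

*Step 4: conclusion.* By Step 3 and continuity, there are fields $B_1,\dots,B_n$ from (10) and nonempty open sets $O_1,\dots,O_n$ such that $(B_i(x_i))_i$ is a basis whenever $x_i\in O_i$. The coefficients of (9) do not depend on $\eta$, so $J_s^{-1}$ fixes vertical vectors. Once $X$ has visited every $O_i$, the space $\mathcal R_T$ therefore contains all vertical vectors. It also contains the $D_j(X_0)$, so it equals $\mathbb R^{d+n}$. By recurrence, this happens almost surely in finite time. ∎

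Let $\pi_T(x)$ be the law of (9) at time $T$, started from $(x,0)$. Let $\tau_h$ denote translation by $h$ in $\eta$.

**Lemma 11.** As $T\to\infty$, $\Delta_T(x,h):=\|\pi_T(x)-\tau_h\pi_T(x)\|$ tends to zero uniformly, also with respect to $h$ in compact sets.

*Proof.* The quantity $\Delta_T$ is nonincreasing in $T$. By Lemma 9, along a convergent sequence of systems and points $(x,h)$, its upper limit is at most $\Delta_T+4\theta_T$ evaluated at the limit. By compactness and Lemma 10, it suffices to prove pointwise convergence.

Fix a system, and choose $T_0$ such that $\theta_{T_0}<1/4$ at $x=0$. By Lemma 9 there is $r>0$ with $\Delta_{T_0}(x,h)\le1$ for $|x|,|h|\le r$. Since $\Delta_T$ is subadditive in $h$, we may assume $|h|\le r$.

We now extract a Bernoulli part, as in Mineka's coupling [Mi]. The measure $\kappa_x=\pi_{T_0}(x)\wedge\tau_{-h}\pi_{T_0}(x)$ has mass at least $1/2$ for $|x|\le r$, and

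$$
\pi_{T_0}(x)=\tfrac12(\kappa_x+\tau_h\kappa_x)+\kappa'_x,\qquad\kappa_x'\ge0 .
$$

Run the chain whose new $x$-position and $\eta$-increment have law $\kappa_x+\kappa'_x$. Let $N_j$ count how many of its first $j$ steps use $\kappa$. The law $\pi_{jT_0}(x)$ is obtained by adding $h\cdot\mathrm{Bin}(N_j,\frac12)$ to the $\eta$-component, using coins independent of the chain. Thus

$$
\Delta_{jT_0}(x,h)\le C\,\mathbb E(1+N_j)^{-1/2}.
$$

By (6), the $x$-chain visits $\{|x|\le r\}$ infinitely often. The conditional Borel–Cantelli lemma gives $N_j\to\infty$ almost surely. ∎

**Lemma 12.** $\|\pi_T(x)-\mu\otimes N(0,2T\mathcal G)\|\to0$ uniformly as $T\to\infty$.

*Proof.* In this proof $P,Q$ refer to (9). Let $\Gamma_s$ be convolution in $\eta$ with $N(0,2s\mathcal G)$, so that $Q_s=\Gamma_s\Pi$. Fix $s,u\ge1$, take $|f|\le1$, and evaluate at $(x,0)$. The following four estimates hold uniformly:

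$$
\begin{aligned}
|P_{T+u}f-P_T\Gamma_sP_uf|&\to0\quad(T\to\infty),\\
|P_T\Gamma_sP_uf-P_TQ_sf|&\le C_us^{-1/2}+Ce^{-\kappa u},\\
|P_TQ_sf-Q_{T+s}f|&\le Cs^{-1/2},\\
|Q_{T+s}f-Q_{T+u}f|&\le C(s+u)/T .
\end{aligned}
$$

The first follows from Lemma 11 and is uniform in $f$. For the second, $\Gamma_sf$ is $Cs^{-1/2}$-Lipschitz in $\eta$, so

$$
|\Gamma_sP_uf-\Gamma_sS_uf|\le Cs^{-1/2}\,\mathbb E_x|\eta_u-\eta_0|\le C_us^{-1/2}\langle x\rangle^k ;
$$

now apply (6). The third is Proposition 8 applied to $(X_{t/\varepsilon^2},\varepsilon\eta_{t/\varepsilon^2})$, for any small $\varepsilon$ with $\varepsilon^2(T+s)\le1$. The fourth compares two Gaussian laws.

Let $T\to\infty$, then $s\to\infty$, then $u\to\infty$. ∎

### 3.3 Return to the coupled system

**Proposition 13.** For every $R$,

$$
\lim_{T\to\infty}\limsup_{\varepsilon\to0}\ \sup\|E_{T\varepsilon^2}(z,\cdot)\|=0 .
$$

The supremum is over $|x|\le R$, $y\in\mathbb R^n$, and all systems satisfying (A) in the bounded case with the given constants.

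*Proof.* Fix $T$. Take $\varepsilon_j\to0$, any sequence of systems, and points $(x_j,y_j)$ with $|x_j|\le R$. The process $(X_{\varepsilon_j^2t},(Y_{\varepsilon_j^2t}-y_j)/\varepsilon_j)$ solves (9) with coefficients

$$
(b+\varepsilon_jc,\ \sigma,\ H+\varepsilon_jF,\ G)(x,y_j+\varepsilon_j\eta).
$$

Along a subsequence, $x_j\to x$ and these coefficients converge in $C^\infty_{\rm loc}$ to an element of $\mathfrak F$. By Lemma 9, the laws at time $T$ are asymptotically within $2\theta_T$ of $\pi_T(x)$.

Under the same rescaling, the drift of $\bar Y$ tends to zero, and its diffusion matrix tends to the constant matrix $\mathcal G$ of the limiting frozen system. By Lemma 9, its law at time $T$ converges in total variation to $N(0,2T\mathcal G)$. By Lemma 6, the frozen invariant laws at $y_j+\varepsilon_j\eta$ converge in total variation to $\mu$, locally uniformly in $\eta$.

The upper limit of $\|E_{T\varepsilon_j^2}((x_j,y_j),\cdot)\|$ is therefore at most

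$$
2\theta_T+\|\pi_T(x)-\mu\otimes N(0,2T\mathcal G)\|.
$$

Apply Lemmas 10 and 12. ∎

## 4. Proofs of Theorems 1 and 2

We use the Cauchy–Schwarz inequality in the form

$$
\|\xi\|_p\le\|\xi\|^{1/2}\|\xi\|_{2p}^{1/2}.\tag{11}
$$

**Proof of Theorem 1.** Let $e(t)$ be the operator norm of $E_t$ for $|\cdot|_p$. By (5),

$$
\langle x\rangle^{-p}\|E_{T\varepsilon^2}(z,\cdot)\|_p\le e^{-\kappa T}+CR^{-p}\qquad\text{for }|x|>R .
$$

For $|x|\le R$, use Proposition 13 and (11). It follows that $\lim_{T\to\infty}\limsup_{\varepsilon\to0}e(T\varepsilon^2)=0$, uniformly over the systems.

The first identity in (4) and Proposition 8 give

$$
e(t)\le Ce(T\varepsilon^2)+CT^{-1/2},\qquad T\varepsilon^2\le t\le1 .
$$

Fix $T$ and then $\varepsilon_0$ so that the right side is at most $1/2$. The second identity in (4) now gives

$$
e(2t)\le\tfrac12e(t)+C\varepsilon/\sqrt t,\qquad T\varepsilon^2\le t\le\tfrac12 .
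$$

On this range, $a(t)=e(t)\sqrt t/\varepsilon$ satisfies $a(2t)\le a(t)/\sqrt2+C$. It is bounded on $(0,2T\varepsilon^2]$, so it is bounded on $(0,1]$. ∎

**Proof of Theorem 2.**

*Step 1: a rough bound.* Put $R=\varepsilon^{-1/(2k)}$. Multiply $c$ and $F$ by $\chi(y/R)$, where $\chi$ is a smooth cutoff equal to one on the unit ball. Call the results $\tilde c,\tilde F$, and the new process $(\tilde X,\tilde Y)$.

The process $(\tilde X_{\varepsilon t},\varepsilon^{-1/2}\tilde Y_{\varepsilon t})$ solves (1) with parameter $\sqrt\varepsilon$ and coefficients

$$
(b,\sigma,H,G,\sqrt\varepsilon\,\tilde c,\sqrt\varepsilon\,\tilde F)(x,\sqrt\varepsilon\,y).
$$

Since $\sqrt\varepsilon R^k=1$, these satisfy (A) in the bounded case, with constants independent of $\varepsilon$. Formula (2) commutes with this rescaling. By Theorem 1, the total variation error of the truncated system is at most $C\delta_tw^q$ for $t\le\varepsilon$.

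The truncation changes neither $Z$ nor $\bar Y$ until the slow variable leaves the ball of radius $R$. On $[0,\varepsilon]$, the length of the interval cancels the factor $\varepsilon^{-1}$ in the drift of $Y$. Hence (M), (E) and the Burkholder inequality give

$$
\mathbb E\sup_{s\le\varepsilon}|Y_s|^k+\mathbb E\sup_{s\le\varepsilon}|\bar Y_s|^k\le Cw(z)^q .
$$

The exit probabilities are thus at most $C\sqrt\varepsilon\,w^q$, and $\sqrt\varepsilon\le\delta_t$ for $t\le\varepsilon$. By (11), $E_t=O(\delta_t^{1/2})$ for $t\le\varepsilon$.

For $\varepsilon\le t\le1$, (4) and Proposition 8 give

$$
E_t=P_{t-\varepsilon}E_\varepsilon+E_{t-\varepsilon}Q_\varepsilon=O(\varepsilon^{1/4}).
$$

Thus $E_t=O(\delta_t^{1/4})$ for all $t\le1$.

*Step 2: the optimal rate.* By (4) and Proposition 8, $E_t=E_{t/2}^2+O(\delta_t)$. One application gives $E_t=O(\delta_t^{1/2})$. A second gives $E_t=O(\delta_t)$ for $t\le1$.

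*Step 3: large times.* For $t\ge1$, $E_t=P_{t-1}E_1+E_{t-1}Q_1=O(\varepsilon)$, by (M) and Proposition 8. ∎

## 5. Proofs of Theorems 3 and 4

We use Harris' theorem in the following form [HM; Ha, §3]. Let $V\ge1$, and let a Markov kernel $P$ satisfy $PV\le V/2+K$. Suppose that, for some $\alpha>0$, $\|P(z,\cdot)-P(z',\cdot)\|\le2-\alpha$ whenever $V(z),V(z')\le5K$. Then $P$ has a unique invariant probability measure. Moreover, $\|\xi P^j\|_V\le Ce^{-\lambda j}\|\xi\|_V$ for $\xi$ of mass zero, where $C,\lambda>0$ depend only on $K$ and $\alpha$.

**Proof of Theorem 3.**

(a) Let the initial points $z_\varepsilon$ converge to $z$. In all coefficients replace $y$ by $\varphi(y)$, where $\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ is the identity on $\{|y|\le R+1\}$. The modified system satisfies (A) in the bounded case, with effective diffusion matrix $\mathcal G\circ\varphi$. By Theorem 1 and (4), its error is $O(\varepsilon)$ at each fixed positive time. By the Markov property, the finite-dimensional distributions of its slow component converge.

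That component is also tight in $C([0,t])$. Indeed, $Y+\varepsilon\Phi(Z)$ is an Itô process with coefficients bounded by $C\langle X\rangle^q$, so it is tight by (5). The Itô and Burkholder inequalities give $\mathbb E\sup_{s\le t}\langle X_s\rangle^p\le C_p\varepsilon^{-2}$ for every $p$. Hence $\varepsilon\sup_{s\le t}|\Phi(Z_s)|\to0$ in probability.

The modified and original processes agree until $|Y|$ reaches $R$. Therefore

$$
\limsup_{\varepsilon\to0}\|E_t(z_\varepsilon,\cdot)\|\le4\,\mathbb P\Big(\sup_{s\le t}|\bar Y_s|\ge R\Big).
$$

Let $R\to\infty$.

(b) Fix $T$ with $Ke^{-\lambda_0T}\le1/2$. The set $\{V\le5K\}$ lies in the fixed compact set $\{w\le5K\}$. Since $\bar L$ is elliptic, there is $\alpha>0$ with $\|Q_T(z,\cdot)-Q_T(z',\cdot)\|\le2-2\alpha$ on this compact set. By (a), $P_T$ satisfies the same bound with $2-\alpha$ for small $\varepsilon$.

Apply Harris' theorem to $P_T$. By uniqueness, its invariant measure $\nu_\varepsilon$ is invariant for every $P_t$. Condition (L) extends the estimate to all times and gives $\nu_\varepsilon(V)\le K$. ∎

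**Proof of Theorem 4(a).** By Lemma 7 and invariance, $\bar\mu$ has a Schwartz density $\bar\rho$. If $\bar g(y)$ is a Schwartz function of integral zero, then $\rho=-\int_0^\infty\bar g\bar P_t\,dt$ solves $\bar L^*\rho=\bar g$. It has mass zero, and it has all moments by (E). By interior elliptic estimates it is a Schwartz function.

We construct polynomials $\varrho_N$ in $\varepsilon$, with Schwartz coefficients and total mass one, such that $L_\varepsilon^*\varrho_N$ is a polynomial divisible by $\varepsilon^N$. By (7), we can start with $\varrho_1=\mathcal C\bar\rho$.

Given $\varrho_N$, let $g$ be the coefficient of $\varepsilon^N$ in $L_\varepsilon^*\varrho_N$. It has integral zero. Put $\bar g=\int g\,dx$. Solve $\bar L^*\rho=\bar g$ as above, and solve $L_0^*h=g-\mu\bar g$ by Lemma 6. By (7), $L_\varepsilon^*(\mathcal C\rho+\varepsilon^2h)-g$ is divisible by $\varepsilon$. So we may set

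$$
\varrho_{N+1}=\varrho_N-\varepsilon^N(\mathcal C\rho+\varepsilon^2h).
$$

The coefficients of order less than $N$ no longer change, and they define the $\nu^j$.

Apply (8) to $\varrho_N$ and let $t\to\infty$. By (3),

$$
\|\nu_\varepsilon-\varrho_N\|_V\le C\|L_\varepsilon^*\varrho_N\|_V\le C_N\varepsilon^N .
$$

By (M) and Fatou's lemma, each moment of $\nu_\varepsilon$ is bounded for small $\varepsilon$. Applying (11) to $\nu_\varepsilon-\varrho_{2N}$ finishes the proof. ∎

**Proof of Theorem 4(b).** The argument is in the spirit of Keller and Liverani [KL]. All norms here are operator norms on the space in the statement. Write $P=P_1$ and $Q=Q_1$, and let $T$ be a positive integer.

By Theorem 2, $Q_t$ inherits the inequality in (L). Thus $1_{\{w>R\}}P_T$ and $1_{\{w>R\}}Q_T$ have norm at most $Ke^{-\lambda_0T}+K/R$. The operator $1_{\{w\le R\}}Q_T$ is compact by Lemma 7. So the essential spectral radius of $Q$ is at most $e^{-\lambda_0}$, which proves the first claim. Applying Theorem 2 on $\{w\le R\}$, we also get

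$$
\limsup_{\varepsilon\to0}\|E_T\|\le2Ke^{-\lambda_0T}.\tag{12}
$$

Let $\zeta$ range over a compact subset of $\{|\zeta|>e^{-\lambda_0}\}\setminus\operatorname{spec}Q$, and put $r=\max e^{-\lambda_0}/|\zeta|<1$. Define

$$
B_T(\zeta)=\sum_{j=0}^{T-1}\zeta^{-j-1}P^j+\zeta^{-T}P^T(\zeta-Q)^{-1}.
$$

Then

$$
(\zeta-P)B_T=I-\zeta^{-T}(E_{T+1}-E_TQ)(\zeta-Q)^{-1}.
$$

By (12), the last term has norm at most $Cr^T$ once $\varepsilon$ is small enough, depending on $T$. Reversing the order of the factors gives an approximate left inverse. Taking one large $T$, we see that $(\zeta-P)^{-1}$ exists and is bounded uniformly for small $\varepsilon$.

Consequently, for every $T$ and small $\varepsilon$, $\|(\zeta-P)^{-1}-B_T\|\le Cr^T$. Moreover,

$$
B_T-(\zeta-Q)^{-1}=\sum_{j=0}^{T-1}\zeta^{-j-1}(P^j-Q^j)+\zeta^{-T}E_T(\zeta-Q)^{-1}.
$$

Integrate over a small circle around an eigenvalue of $Q$. The finite sum is holomorphic inside the circle and contributes nothing. So the two Riesz projections differ by at most $Cr^T$ for small $\varepsilon$. Since $T$ is arbitrary, they converge. ∎

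## 6. Proof of Theorem 5

Let $t\ge t_0>\varepsilon^2$. All constants below are independent of $t$ and $\varepsilon$.

*Step 1: a rough bound on the density.* Let $\mathbb P$ be the law of the path on $[t-\varepsilon^2,t]$. Let $\mathbb P'$ be the law on that interval, with the same initial distribution, of

$$
dX=\sqrt2\,\varepsilon^{-1}\sigma(Y)\,dW,\qquad dY=\varepsilon^{-1}X\,dt .
$$

After rescaling, this is $dX=\sqrt2\,\sigma(\varepsilon\eta)\,dW$, $d\eta=X\,ds$, on a unit time interval. The transition density of this Kolmogorov equation at time one is bounded in terms of the dimension and the ellipticity and Lipschitz constants of $\sigma\sigma^*$ [DM, Theorem 1.1]. Hence, under $\mathbb P'$, $Z_t$ has a density $\rho'\le C\varepsilon^{-d}$.

Neither process explodes, so Girsanov's theorem gives $\mathbb P\sim\mathbb P'$. In particular, $Z_t$ has a density $\rho$ under $\mathbb P$. Under $\mathbb P$,

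$$
\Lambda:=\log\frac{d\mathbb P}{d\mathbb P'}=\int_{t-\varepsilon^2}^t\vartheta\cdot dW+\frac12\int_{t-\varepsilon^2}^t|\vartheta|^2ds,\qquad|\vartheta_s|\le C\varepsilon^{-1}w(Z_s)^k .
$$

By (M), each moment of $\Lambda$ is bounded for small $\varepsilon$. For all $j$ and $u>0$, Markov's inequality gives

$$
\mathbb P\big((\rho/\rho')(Z_t)>e^u\big)\le\mathbb P(\Lambda>u/2)+e^{u/2}\,\mathbb P'\big((\rho/\rho')(Z_t)>e^u\big)\le C_ju^{-j}.
$$

Put $a=\varepsilon^{-\beta}$. For small $\varepsilon$ we have $\log\rho'\le a/2$. Choosing $j$ large, we obtain

$$
\int\rho\,(\log\rho-a)_+\le C_j\int_{a/2}^\infty u^{-j}\,du\le C\varepsilon .\tag{13}
$$

The density $\hat\rho=\mu\,\bar p_t(y,\cdot)$ of $Q_t(z,\cdot)$ is bounded uniformly for $t\ge t_0$. This follows from Lemma 7, the embedding $W^{n,1}\subset L^\infty$, and the Markov property. So (13) also holds for $\hat\rho$.

*Step 2: comparison of entropies.* The function $\phi(s)=s\max(-a,\min(\log s,a))$ is $(a+1)$-Lipschitz, and

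$$
|s\log s-\phi(s)|\le s(\log s-a)_++e^{-a/2}\sqrt s .
$$

The integrals of $\sqrt\rho$ and $\sqrt{\hat\rho}$ are bounded, by the moment bounds and Cauchy–Schwarz. Theorem 2 and (13) give

$$
|\mathcal H(\rho)-\mathcal H(\hat\rho)|\le(a+1)\|\rho-\hat\rho\|_{L^1}+C\varepsilon\le C\varepsilon^{1-\beta}.
$$

Finally, the chain rule for entropy gives

$$
\mathcal H(\hat\rho)=\mathcal H(\bar Y_t)+\tfrac12\mathbb E\log\det\big(2\pi e\,\Sigma(\bar Y_t)\big).\qquad∎
$$
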